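\documentclass[reqno,12pt]{amsart}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Chains through weakly pseudoconvex points]{Chains through isolated weakly pseudoconvex points of real hypersurfaces in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kol\'a\v{r}, Kossovskiy and Zaitsev asked whether every isolated weakly
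pseudoconvex point of a real-analytic hypersurface in $\C^2$ lies on a
nonsingular real-analytic curve that is a Chern--Moser chain away from the
point. We show that the answer is negative, by an explicit polynomial example
in which not even a $C^\infty$ curve of this kind exists. We then study generic
isolated weakly pseudoconvex points and prove that the answer is negative there
too. Chains tangent to the complex tangent line are obstructed by a resonance.
Smooth transversal chains always exist and have exactly three possible Taylor
series, but generically all three diverge.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $M$ be a real-analytic hypersurface in $\C^2$. On the set where its Levi
form is nonzero, $M$ carries an invariant family of curves, the \emph{chains}
of Cartan~\cite{Cartan} and Chern--Moser~\cite{CM}, one in each direction
transversal to the complex tangent line. Their geometry has been studied in
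\cite{Fefferman,Jacobowitz,CMMM}, among other places. Chains are the reason that
the Chern--Moser normal form converges: the normalizing map is constructed by
first straightening a chain.

At a Levi degenerate point of finite type, Kol\'a\v{r} constructed a formal
normal form~\cite{Kolar05} and showed that it can diverge~\cite{Kolar12}.
Kossovskiy and Zaitsev~\cite{KZ} obtained a convergent normal form when the
type is constant along a suitable curve. Their substitutes for chains lie
inside the Levi degeneracy set. No such curve is available at an
\emph{isolated weakly pseudoconvex point}, that is, at an isolated zero of the
Levi form. The natural candidates are then the ordinary chains that run into
the point. We call a nonsingular curve through the point a \emph{chain through
the point} if it is a chain everywhere else. This leads to three questions:
\begin{enumerate}[(i)]
\item Is there a real-analytic chain through every isolated weakly
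pseudoconvex point?
\item Is there always at least a $C^\infty$ one?
\item What happens at a generic isolated weakly pseudoconvex point?
\end{enumerate}
Question (i) is Problem 5.4 in the survey of Kol\'a\v{r}, Kossovskiy and
Zaitsev~\cite{KKZ}, and to our knowledge it has remained open. We answer all
three.

In Section~\ref{section:prelim}, we write the equation of chains in terms of
the slope $p$ of the complex tangent line. The Levi form is, up to a unit, the
Jacobian of the map $(z,w,p)\colon M\to\C^3$, and the coefficients of the
equation have poles where this Jacobian vanishes. All of our results come from
studying these poles.

In Section~\ref{section:nochain}, we answer (i) and (ii) in the negative.
With coordinates $(z,w)$, $w=u+iv$, the origin is an isolated weakly
pseudoconvex point of
\begin{equation} \label{eq:example}
v=\abs{z}^8+u^2\abs{z}^4\Re z+u^4\abs{z}^2 ,
\end{equation}
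and no $C^\infty$ chain passes through it (Theorem~\ref{thm:nochain}).

We then turn to (iii). At a generic isolated zero the Levi form has definite
Hessian, and the Hessian is not rotation invariant on the complex tangent line.
In Section~\ref{section:tangential}, we show that a $C^\infty$ chain tangent to
this line exists if and only if one of two polynomials in the Taylor
coefficients of $M$ vanishes. Neither polynomial is identically zero
(Theorem~\ref{thm:tangential}).

In Section~\ref{section:transversal}, we consider chains that stay transversal
at the point, which are the ones needed for a normal form. They always exist in
the $C^\infty$ category, and they have exactly three possible Taylor series.
A polynomial perturbation of arbitrarily high order makes all three diverge
(Theorem~\ref{thm:transversal}). Here we combine the index argument of
Malgrange~\cite{Malgrange} with the method of Ilyashenko~\cite{Ilyashenko} and
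P\'erez-Marco~\cite{PM} for passing from linear to nonlinear divergence. It
follows that a generic isolated weakly pseudoconvex point lies on no
real-analytic chain (Corollary~\ref{cor:generic}).
Section~\ref{section:examples} contains examples.

\section{Preliminaries} \label{section:prelim}

We fix notation and derive the equation of chains. For background see
\cite{BER}. Smooth will mean $C^\infty$. Let $M$ be given near the origin by
$v=\rho(z,\bar z,u)$, where $\rho$ is real-analytic and vanishes to second
order. We use $(z,u)$ as coordinates on $M$, and put
\begin{equation}
\mu=1+i\rho_u,\qquad p=\frac{2i\rho_z}{\bar\mu},\qquad
L=\partial_z+\frac p2\,\partial_u,\qquad T=\frac1\mu\,\partial_u .
\end{equation}
On $M$ we have $Lw=p$, $\bar Lw=0$ and $Tw=1$. The real form
$\eta=du-\Re(p\,dz)$ annihilates $L$, and $dw-p\,dz=\mu\eta$. Let
$\lambda=\bar Lp$ and $\ell=\frac12\Im\lambda$. Then
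\begin{equation} \label{eq:bracket}
[\bar L,L]=2i\ell\,\partial_u=\lambda T,\qquad \lambda=2i\mu\ell ,
\end{equation}
where the last identity follows by applying the bracket to $w$. Thus $\ell$ is
the Levi form. Where $\ell\neq0$, define
\begin{equation}
D=\frac1\lambda\,\bar L,\qquad A=\frac{L\lambda}{\lambda},\qquad K=D(A+Tp).
\end{equation}
By \eqref{eq:bracket}, $D(Lp)=A+Tp$, and so $K=D^2(Lp)$.

We need the following facts from \cite[\S3]{CM}. Suppose $\ell(q)\ne0$. There
is a chain through $q$ in every direction on which $\eta\neq0$. Each germ of a
chain at $q$ is sent to the $u$-axis by a local biholomorphism that takes $q$
to $0$ and $M$ to
\begin{equation} \label{eq:CM}
v=\abs{z}^2+\sum_{j,k\geq2}F_{jk}(u)z^j\bar z^k,\qquad F_{22}=F_{23}=F_{33}=0 .
\end{equation}

The next equation is the CR form of an equation for chains of path geometries
given by Bor and Willse~\cite{BW}. We include a proof.

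\begin{prop} \label{prop:chain}
Let $\gamma$ be a smooth curve in $\{\ell\neq0\}$ such that
$\theta:=\dot w-p\dot z=\mu\,\eta(\dot\gamma)$ never vanishes. Then $\gamma$ is
a chain if and only if
\begin{equation} \label{eq:chain}
\dot z\dot\theta-\theta\ddot z+\lambda\dot z^2\dot{\bar z}
=A\,\theta\dot z^2+\tfrac12K\,\theta^2\dot z+\tfrac16(DK)\,\theta^3 .
\end{equation}
This condition does not depend on the parametrization.
\end{prop}

\begin{proof}
Put $f=Lp$. Since $\dot p=f\dot z+\lambda\dot{\bar z}+(Tp)\theta$, equation
\eqref{eq:chain} is the same as
\begin{equation} \label{eq:chain2}
\dot z\ddot w-\dot w\ddot z
=\sum_{j=0}^3\frac{D^jf}{j!}\,(\dot w-p\dot z)^j\dot z^{3-j}.
\end{equation}
A change of parameter multiplies both sides by the same factor.

Fix $q$ on $\gamma$. The Segre varieties passing through $q$ form a
one-parameter family of graphs $w=w(z)$. Their first and second derivatives at
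$q$ are given by the complexifications of $p$ and $f$, and differentiation with
respect to the parameter is given by the complexification of $\bar L$. As
$\lambda(q)\neq0$, we may use the slope as the parameter, and then this
differentiation is $D$.

For a vector $V$ whose direction is close to the complex tangent line at $q$,
let $S(V)=\det(\dot\sigma,\ddot\sigma)$, where $\sigma$ parametrizes the Segre
variety through $q$ with velocity $V$. Then $S$ is homogeneous of degree $3$.
The right side of \eqref{eq:chain2} is $S_0(\dot\gamma)$, where $S_0$ is the
unique cubic form that agrees with $S$ to third order along the complex tangent
line.

If $H$ is a local biholomorphism and $\sigma$ is a real or complex curve with
velocity $V$, then
\begin{equation}
\det\bigl((H\circ\sigma)',(H\circ\sigma)''\bigr)
=\det H'\cdot\det(\dot\sigma,\ddot\sigma)+\det\bigl(H'V,H''(V,V)\bigr).
\end{equation}
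The last term is a cubic form in $V$. Hence $S$, $S_0$ and
$\det(\dot\gamma,\ddot\gamma)$ all transform by this rule, and
\eqref{eq:chain2} is biholomorphically invariant.

For \eqref{eq:CM}, the Segre varieties through $0$ are
$w=2i\chi z+2iz^2\sum_kF_{2k}(0)\chi^k+O(z^3)$, with parameter $\chi$. So
$S_0=0$, and the $u$-axis satisfies \eqref{eq:chain2} at $0$. Therefore chains
satisfy \eqref{eq:chain}.

Conversely, normalize the parameter by $\eta(\dot\gamma)=1$. Then
\eqref{eq:chain} and $\dot u=1+\Re(p\dot z)$ form a nonsingular first order
system for $(z,u,\dot z)$. By uniqueness, every solution coincides with the
chain having the same initial direction.
\end{proof}

\begin{defn}
Let $0$ be an isolated zero of $\ell$. A \emph{smooth} (\emph{real-analytic})
\emph{chain through $0$} is a germ of a smooth (real-analytic) immersion
$\gamma\colon(\R,0)\to(M,0)$ that is a chain for $t\neq0$. It is
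\emph{transversal} if $\dot u(0)\neq0$, and \emph{tangential} otherwise.
\end{defn}

After a change of parameter, a transversal curve has the form $z=u\,y(u)$, and
a tangential curve has the form $z=te^{i\varphi(t)}$, $u=O(t^2)$. Here $y$ and
$\varphi$ are smooth, and they are real-analytic if $\gamma$ is. We measure
orders accordingly, in two kinds of charts.
\begin{enumerate}[(a)]
\item In the \emph{transversal chart} $z=uy$, we write $F=O_k$ if $u^{-k}F$ is
real-analytic in $(u,y)$ near $\{u=0\}$.
\item In the \emph{tangential chart of weight $n$}, given by $z=te^{i\varphi}$
and $u=t^nb$, we write $F=O_k$ if $t^{-k}F$ is real-analytic in $(t,\varphi,b)$
near $\{t=0\}$.
\end{enumerate}
In both cases $\partial_z$ and $\partial_{\bar z}$ lower $k$ by one. The
operator $\partial_u$ lowers $k$ by one in (a), and by $n$ in (b).

An isolated zero of $\ell$ is a local extremum, since a punctured ball in
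$\R^3$ is connected. The Hessian of $\ell$ there is thus semidefinite. We end
the section by choosing coordinates in the generic case, when it is definite.

\begin{prop}
Suppose that $\ell$ and $d\ell$ vanish at $0$, and that the Hessian of $\ell$
at $0$ is definite. Then there are holomorphic coordinates and a number
$0\leq c<1$ such that
\begin{equation} \label{eq:morse}
\rho=P+u^2\abs{z}^2+O\bigl(\abs{(z,u)}^5\bigr),\qquad
P=\tfrac14\abs{z}^4+cQ,\qquad Q=\tfrac13\abs{z}^2\Re z^2 .
\end{equation}
Conversely, \eqref{eq:morse} implies that
$\ell=\abs{z}^2+c\Re z^2+u^2+O(\abs{(z,u)}^3)$.
\end{prop}

\begin{proof}
Take a real-analytic curve in $M$ whose tangent at $0$ is orthogonal to the
complex tangent line with respect to the Hessian. Choose normal coordinates in
which this curve is the $u$-axis (see \cite[\S3]{CM} or \cite[\S4.2]{BER}).
Then $\abs{z}^2$ divides $\rho$. As $\ell(0)=0$, the function $\rho$ vanishes
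to third order, and so $\ell=\rho_{z\bar z}+O(\abs{(z,u)}^3)$.

The operator $\partial_z\partial_{\bar z}$ is injective on multiples of
$\abs{z}^2$. Hence $\rho$ has no cubic terms, and its quartic part is
determined by the quadratic part $a_1\abs{z}^2+\Re(a_2z^2)+a_3u^2$ of $\ell$.
Multiplying $z$ by a complex constant and $w$ by a real one, we arrange that
$a_1=a_3=1$ and $a_2=c\geq0$. Definiteness means that $c<1$. The converse
follows from the same formula for $\ell$.
\end{proof}

\section{A point lying on no smooth chain} \label{section:nochain}

The following theorem answers Problem 5.4 of \cite{KKZ}.

\begin{thm} \label{thm:nochain}
Let $M\subset\C^2$ be defined by
$v=\abs{z}^8+u^2\abs{z}^4\Re z+u^4\abs{z}^2$. Then $0$ is an isolated weakly
pseudoconvex point of $M$, and there is no smooth chain through $0$.
\end{thm}

The idea is that the terms of \eqref{eq:chain} can only balance along curves
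with fractional orders of contact. The proof uses just one side of the curve,
so it also excludes smooth arcs that end at $0$.

\begin{proof}
If $z$ has weight $2$ and $u$ has weight $3$, then $\rho$ is homogeneous of
weight $16$, and the part of $\ell$ of lowest weight is
\begin{equation}
\rho_{z\bar z}=16\abs{z}^6+6u^2\abs{z}^2\Re z+u^4
\geq7\abs{z}^6+\bigl(u^2-3\abs{z}^3\bigr)^2 .
\end{equation}
So $\ell(0)=0$, and $\ell>0$ in a punctured neighborhood of $0$. Suppose that
$\gamma$ is a smooth chain through $0$.

Assume first that $\gamma$ is transversal, and parametrize it by $u$. In the
transversal chart we have $\rho=O_6$, $p=2i\rho_z+O_{10}$ and $Tp=O_4$. Thus
\begin{equation}
\begin{aligned}
\lambda&=2iu^4\bigl(1+6u^{-2}\abs{z}^2\Re z+O_2\bigr), &
A&=6u^{-2}\partial_z\bigl(\abs{z}^2\Re z\bigr)+O_1,\\
K&=-6iu^{-6}\Re z+O_{-4}, &
DK&=-\tfrac32u^{-10}+O_{-9}.
\end{aligned}
\end{equation}
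As $\theta\to1$, the last term of \eqref{eq:chain} is asymptotic to
$-\frac14u^{-10}$. All the other terms are $O(u^{-5})$, a contradiction.

So $\gamma$ is tangential, $z=te^{i\varphi(t)}$. Let $n$ be the minimum of $8$
and the order of $u(t)$ at $0$, so that $2\leq n\leq8$. In the tangential chart
of weight $n$,
\begin{equation}
\rho_u=O_{n+5},\qquad p=2i\rho_z+O_{n+12}=O_7,\qquad p_u=O_{n+4}.
\end{equation}
In particular $L$ and $\bar L$ lower orders by at most one, and
$\lambda=2i\rho_{z\bar z}+O_{n+11}$. That is,
\begin{equation} \label{eq:lambdaex}
\lambda=32i\abs{z}^6\Bigl(1+\frac{3u^2\Re z}{8\abs{z}^4}+O_k\Bigr),
\qquad k=\min(4n-6,\,n+5).
\end{equation}
The factor in parentheses is $1+O_{2n-3}$. Since $\bar L(1/z)=0$, we get
\begin{equation}
A=\frac3z+O_{2n-4},\qquad K=O_{2n-11},\qquad DK=O_{2n-18}.
\end{equation}
From $\theta=\mu\bigl(\dot u-\Re(p\dot z)\bigr)$ we see that
$\theta=\beta t^{n-1}+O(t^n)$, where $\beta$ is real, and $\beta\neq0$ if
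$n<8$. Hence the last two terms of \eqref{eq:chain} are $O(t^{4n-13})$ and
$O(t^{5n-21})$ respectively, and all the others are $O(t^{n-2})$.

Suppose $n\leq4$. Then $k\geq2n-2$ in \eqref{eq:lambdaex}, and neither $Tp$ nor
$L-\partial_z$ contributes to the leading terms. We compute
\begin{equation}
K=\frac{3u^2\Re z}{128i\abs{z}^{12}}+O_{2n-10},\qquad
DK=\frac{3u^2(6z+5\bar z)}{2^{13}\,\bar z\abs{z}^{18}}+O_{2n-17}.
\end{equation}
As $\abs{6z+5\bar z}\geq\abs{z}$, the last term of \eqref{eq:chain} has order
exactly $5n-21$. This is smaller than both $4n-13$ and $n-2$, a contradiction.

Suppose $n\geq5$. Now the last two terms of \eqref{eq:chain} are $O(t^{n-1})$.
Dividing the equation by $e^{i\varphi(0)}$, we obtain
\begin{equation} \label{eq:last}
(n-4)\beta\,t^{n-2}+32i\,t^6=O(t^{n-1}).
\end{equation}
For $n<8$ this contradicts $\beta\neq0$. For $n=8$ it contradicts the fact that
$\beta$ is real.
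\end{proof}

\section{Tangential chains at generic points} \label{section:tangential}

From now on $M$ is given by \eqref{eq:morse}. In this section we assume that
$c>0$, and we give $z$ weight $1$ and $u$ weight $4$.

\begin{thm} \label{thm:tangential}
Let $0<c<1$. There are two polynomials $\Lambda_1(\rho)$, $\Lambda_2(\rho)$ in
the Taylor coefficients of $\rho$ of weights $5$ through $8$ such that the
following hold for every $M$ given by \eqref{eq:morse}.
\begin{enumerate}[(i)]
\item If $\Lambda_1(\rho)\Lambda_2(\rho)\neq0$, there is no smooth tangential
chain through $0$.
\item If $\Lambda_1(\rho)\Lambda_2(\rho)=0$, there is a one-parameter family of
real-analytic tangential chains through $0$.
\item There are constants $c_1,c_2\neq0$ such that
$\Lambda_j(\rho+\epsilon uQ)=\Lambda_j(\rho)+c_j\epsilon$ for all
$\epsilon\in\R$.
\end{enumerate}
\end{thm}

We will rewrite \eqref{eq:chain} as a system with a regular singular point.
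One of its exponents is a positive integer, and $\Lambda_j$ is the
corresponding obstruction.

Write $P_{z\bar z}=t^2e^{h(\varphi)}$, where $h=\log(1+c\cos2\varphi)$, and let
$h_k$ be the $k$th derivative of $h$. We have $h_2+h_1^2=4e^{-h}-4$, and hence
\begin{equation} \label{eq:h3}
h_3=-h_1(3h_2+h_1^2+4).
\end{equation}
As $c>0$, the critical points of $h$ are nondegenerate. So \eqref{eq:h3} shows
that $h_2$ and $h_3$ have no common zero.

In the tangential charts of weights $2$ and $4$ we have $\rho=P+O_5$, and the
leading terms of all our coefficients are those for $v=P$. Putting
$m=t^2\ell=t^4e^h+O_5$, we find
\begin{equation} \label{eq:model}
zA=1-\frac i2h_1+O_1,\qquad mK=\frac{h_2}{8i}+O_1,\qquad
\frac{m^2DK}{z}=\frac{4h_2-ih_3+ih_1h_2}{32}+O_1 .
\end{equation}

\begin{lemma} \label{lemma:order}
Along a smooth tangential chain $z=te^{i\varphi(t)}$, the function $\theta$
vanishes to order exactly $3$, and $u=O(t^4)$.
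\end{lemma}

\begin{proof}
Use the chart of weight $2$. Along the curve, $A=O(t^{-1})$ and $K=O(t^{-4})$,
while $\lambda$ and $DK$ have orders exactly $2$ and $-7$. Let $j\geq1$ be the
order of $\theta$, possibly infinite. If $j<3$, the last term of
\eqref{eq:chain} has order $3j-7$, and the others have order at least
$\min(j-1,2j-4)>3j-7$. If $j>3$, then $\lambda\dot z^2\dot{\bar z}$ has order
$2$, and the other terms are $O(t^3)$. So $j=3$, and
$\dot u=\theta/\mu+\Re(p\dot z)=O(t^3)$.
\end{proof}

We now work in the chart of weight $4$, where the construction below makes
sense for any real-analytic $\rho=P+O_5$. Let a prime denote $t\,d/dt$. Put
$\zeta=1+i\varphi'$, so that $z'=z\zeta$. Define a real function $s$ by
$\eta(\gamma')=4sm$, and let $\Theta=4\mu sm$. Write \eqref{eq:chain} with the
parameter $\log\abs{t}$ and divide by $z\Theta$. Together with the definition
of $s$, this gives
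\begin{gather}
\zeta\frac{\Theta'}{\Theta}-i\varphi''+\frac{i}{2s}\zeta^2\bar\zeta
=(1+zA)\zeta^2+\frac12K\Theta\zeta+\frac{DK}{6z}\Theta^2 , \label{eq:polar}\\
b'=-4b+t^{-4}\bigl(4sm+\Re(pz\zeta)\bigr). \label{eq:b}
\end{gather}
Since $\zeta$ and $i$ are independent over $\R$, we can solve for $s'$ and
$\varphi''$. We obtain a system
\begin{equation} \label{eq:BB}
X'=\sF(t,X),\qquad X=(\varphi,\varphi',s,b),
\end{equation}
where $\sF$ is real-analytic near $\{t=0,\ s\neq0\}$. At $t=0$, the right side
of \eqref{eq:b} is $-4b$ plus a function independent of $b$. By
\eqref{eq:model}, equation \eqref{eq:polar} with its coefficients frozen at
$t=0$ reads
\begin{equation} \label{eq:frozen}
\begin{split}
&\zeta\Bigl(\frac{s'}{s}+4+h_1\varphi'\Bigr)-i\varphi''
+\frac{i}{2s}\zeta^2\bar\zeta\\
&\qquad=\Bigl(2-\frac i2h_1\Bigr)\zeta^2-\frac i4sh_2\zeta
+\frac{s^2}{12}(4h_2-ih_3+ih_1h_2).
\end{split}
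\end{equation}
Reversing the parameter of a curve changes $\varphi$ by $\pi$, so we count
zeros of $\sF(0,\cdot)$ with $\varphi$ modulo $\pi$.

\begin{lemma} \label{lemma:zeros}
The map $\sF(0,\cdot)$ has exactly two zeros. At each of them
\begin{equation} \label{eq:zeros}
s^2h_2=6,\qquad s^3h_3=-24,
\end{equation}
and $\sA=\partial_X\sF$ has eigenvalues $4$, $-4$, $i\omega$, $-i\omega$ for
some $\omega>0$.
\end{lemma}

\begin{proof}
At a zero $\varphi'=0$, and the real and imaginary parts of \eqref{eq:frozen}
give \eqref{eq:zeros}. The value of $b$ is then determined by \eqref{eq:b}.
Equations \eqref{eq:zeros} say that $h_2>0$, $h_3^2/h_2^3=8/3$ and
$s=-4h_2/h_3$. In terms of $\xi=1-e^h/(1-c^2)$, direct computation gives
\begin{equation}
h_2=\frac{4\xi}{(1-c^2)(1-\xi)^2},\qquad
\frac{h_3^2}{h_2^3}=\frac{(1+\xi)^2}{\xi^3}\bigl(c^2(1-\xi)^2-\xi^2\bigr).
\end{equation}
The set $\{h_2>0\}$ corresponds to $0<\xi\leq c/(1+c)$. On this interval the
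first expression has positive derivative. The second has negative derivative
and decreases from $+\infty$ to $0$. So it equals $8/3$ at exactly one point,
which is interior. This gives two values of $\varphi$ modulo $\pi$. At these
values
\begin{equation} \label{eq:h4}
0>\frac{d(h_3^2/h_2^3)}{dh_2}=\frac{2h_4-8h_2^2}{h_2^3}.
\end{equation}

Now linearize \eqref{eq:frozen}. Let $x$ be the variation of $\varphi$, let
$\sigma$ be the variation of $\log\abs{s}$, and put $\tau=\sigma-2x/s$. Using
\eqref{eq:zeros}, the real and imaginary parts become
\begin{equation}
\tau'=4\tau,\qquad
x''=\Bigl(\frac{h_4}{2h_2}-2h_2\Bigr)x-\Bigl(h_1+\frac3s\Bigr)\tau .
\end{equation}
The coefficient of $x$ is negative by \eqref{eq:h4}. This accounts for $4$ and
$\pm i\omega$. The eigenvalue $-4$ comes from \eqref{eq:b}.
\end{proof}

The next lemma shows that the resonance at the exponent $4$ is a real
obstruction. We use a quantity $E$ that is constant along chains when $\rho$
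does not depend on $u$.

\begin{lemma} \label{lemma:log}
For $\rho=P+uQ$, the system \eqref{eq:BB} has no solution that is smooth at
$t=0$ and has $s(0)\neq0$.
\end{lemma}

\begin{proof}
Suppose that there is one. Its initial value satisfies \eqref{eq:zeros}. For
$t>0$, reparametrize the curve so that $\eta(\dot\gamma)=1$. Then
$\theta=\mu$, and for a function $F$ on $M$,
\begin{equation}
\dot F=\frac{F'}{4sm}=\dot z\,LF+\dot{\bar z}\,\bar LF+F_u .
\end{equation}
Let $\nu=\log\mu=\log(1+iQ)$, which is independent of $u$. Put
\begin{equation}
\kappa=\kappa_1+i\kappa_2=2i\mu K=\ell^{-1}\bar L(L\log\ell+L\nu+Tp),\qquad
N=\ell\abs{\dot z}^2,\qquad E=N-\frac{\kappa_1}{24},
\end{equation}
with $\kappa_1,\kappa_2$ real, and let $\beta=\dot{\bar z}\,\bar L\nu$.
Equation \eqref{eq:chain} becomes
\begin{equation}
\ddot z+\dot z^2L\log\ell=\Bigl(\beta+2iN+\frac{i\kappa}4\Bigr)\dot z
+\frac{\bar L\kappa-\kappa\bar L\nu}{24\ell}.
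\end{equation}
Multiply by $2\ell\dot{\bar z}$ and take real parts. The result is
\begin{equation} \label{eq:energy}
\dot E=N\Bigl(\frac{\ell_u}{\ell}-\frac{\kappa_2}2\Bigr)
-\frac{\partial_u\kappa_1}{24}
-\frac{\Im(\dot{\bar z}\,\bar L\kappa_2)}{12}
+2E\Re\beta+\frac{\kappa_2\Im\beta}{12}.
\end{equation}

Let $g=Q_{z\bar z}/P_{z\bar z}=(1-e^{-h})/c$. This is a function of $\varphi$
alone, and we denote its derivatives by $g_k$. We have $L\nu=iQ_z+O_7$ and
$Tp=2iQ_z+O_7$, and both are independent of $u$. Also
$\ell_u=Q_{z\bar z}+O_6$, and $\Im(\bar LL\log\ell)=\ell_u$ by
\eqref{eq:bracket}. Finally $[\partial_u,L]=\frac12p_u\partial_u$, where
$p_u=O_3$. Therefore
\begin{equation}
\frac{\ell_u}{\ell}=g+O_4,\qquad \kappa_2=4g+O_4,\qquad
\partial_u\kappa_1=\frac{g_{z\bar z}}{\ell}-g\kappa_1+O_0 .
\end{equation}

Along the curve $\dot z=\frac{z}{4sm}(1+O(t))$. So $\beta$ is bounded, and by
\eqref{eq:model} and \eqref{eq:zeros},
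\begin{equation}
E=\frac1{16s^2m}-\frac{h_2}{96m}+O(t^{-3})=O(t^{-3}).
\end{equation}
Since $\bar zg_{\bar z}=\frac i2g_1$ and $t^2g_{z\bar z}=\frac14g_2$, equation
\eqref{eq:energy} gives
\begin{equation}
\dot E=-gE-\frac{g_2}{96m}-\frac{g_1}{24sm}+O(t^{-3}),
\qquad\text{and so}\qquad
E'=-\frac{sg_2+4g_1}{24}+O(t).
\end{equation}
At $t=0$ we have $s=-4h_2/h_3$ and $h_2>0$. By \eqref{eq:h3},
\begin{equation}
sg_2+4g_1=\frac{4e^{-h}}{ch_3}\bigl(h_1h_3-h_2^2+h_1^2h_2\bigr)
=-\frac{4e^{-h}}{ch_3}\bigl(h_2^2+h_1^2(2h_2+h_1^2+4)\bigr)\neq0 .
\end{equation}
Hence $E=a\log t+O(1)$ with $a\neq0$. This is impossible, because $t^4E$ is
smooth at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangential}]
Let $X_0$ be the $j$th zero from Lemma~\ref{lemma:zeros}. A series
$\sum X_nt^n$ solves \eqref{eq:BB} formally if and only if $(n-\sA)X_n=R_n$ for
all $n\geq1$, where $R_n$ is determined by $\sF$ and $X_0,\dots,X_{n-1}$. The
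matrix $n-\sA$ is invertible for $n\neq4$, and it has corank one for $n=4$.
Fix a nonzero linear functional that vanishes on the range of $4-\sA$, and let
$\Lambda_j(\rho)$ be its value on $R_4$. There is no formal solution starting
at $X_0$ if $\Lambda_j(\rho)\neq0$, and there is a one-parameter family of them
otherwise.

Every formal solution converges. Indeed, subtracting its Taylor polynomial of
degree $4$ leaves an equation $Y'-\sA Y=O(t^5)+O(tY)+O(Y^2)$ for $Y=O(t^5)$.
The matrices $(n-\sA)^{-1}$, $n\geq5$, are bounded. So the contraction
principle applies in the norm $\sum\abs{Y_n}r^n$ for small $r$.

By Proposition~\ref{prop:chain}, these solutions give real-analytic tangential
chains, which proves (ii). By Lemma~\ref{lemma:order}, a smooth tangential
chain gives a smooth solution of \eqref{eq:BB} with $s(0)\neq0$. Its Taylor
series is a formal solution, which proves (i).

Let $\rho_k$ be the part of $\rho$ of weight $k$. The map $\sF$ is obtained
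from $t^{-4}\rho$ by rational operations and by applying $t\partial_t$,
$\partial_\varphi$ and $\partial_b$, and $\rho_k$ enters $t^{-4}\rho$ with the
factor $t^{k-4}$. It follows that $\Lambda_j(\rho)$ is a polynomial in
$\rho_5,\rho_6,\rho_7$ without constant term, plus a linear function of
$\rho_8$. As $uQ$ has weight $8$, the formula in (iii) holds with
$c_j=\Lambda_j(P+uQ)$. If $c_j$ were zero, \eqref{eq:BB} would have a
convergent solution for $\rho=P+uQ$, contrary to Lemma~\ref{lemma:log}.
\end{proof}

\section{Failure of analyticity of transversal chains}
\label{section:transversal}

Transversal chains behave in the opposite way. There is no formal obstruction,
but the formal solutions need not converge.

\begin{thm} \label{thm:transversal}
Let $M$ be given by \eqref{eq:morse}.
\begin{enumerate}[(i)]
\item There exist smooth transversal chains $z=z(u)$ through $0$. They have
exactly three distinct Taylor series if $c>0$, and exactly one if $c=0$.
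\item For every $N\geq5$ there is a real polynomial $\psi(z,\bar z,u)$,
divisible by $u^N$, such that for almost every $\epsilon\in\R$ all of these
series diverge for the hypersurface $v=\rho+\epsilon\psi$.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{thm:tangential}, this answers question (iii) of the
introduction. For $R>0$, let $\sB_R$ be the Banach space of real-valued power
series in $(z,\bar z,u)$ of order at least $5$, with the norm
$\sum\abs{a_\alpha}R^{\abs{\alpha}}$, where $a_\alpha$ are the coefficients.

\begin{cor} \label{cor:generic}
Let $0<c<1$ and $R>0$. The set of $\chi\in\sB_R$ for which
$v=P+u^2\abs{z}^2+\chi$ has a real-analytic chain through $0$ is meager. Every
$\chi$ can be moved out of this set by adding a polynomial of arbitrarily small
norm.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:tangential}, the hypersurfaces with a real-analytic
tangential chain form the closed set $\{\Lambda_1\Lambda_2=0\}$, which we can
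leave by adding a small multiple of $uQ$. The recursion below shows that the
coefficients $y_n$ of each of the three series depend continuously on $\chi$.
So the set where a given series converges is the union over $k$ of the closed
sets $\{\abs{y_n}\leq k^n\text{ for all }n\geq1\}$. These have empty interior
by Theorem~\ref{thm:transversal}.

For the last statement, first add a small multiple of $uQ$ and then a small
multiple of $\psi$. The second step does not change $\Lambda_1$ or $\Lambda_2$.
\end{proof}

To prove the theorem, we work in the transversal chart. We identify $\C$ with
$\R^2$, and a prime now denotes $u\,d/du$. Put
\begin{equation}
x_1=(1+c)(\Re y)^2,\qquad x_2=(1-c)(\Im y)^2,\qquad \ell_0=1+x_1+x_2,
\end{equation}
\begin{equation}
k=\frac{(\log\ell_0)_{y\bar y}}{\ell_0}=\frac{1-cx_1+cx_2}{(1+x_1+x_2)^3}.
\end{equation}
Then $p=O_3$, $\mu=1+O_3$, $\lambda=2iu^2\ell_0+O_3$, $A=O_{-1}$, and
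\begin{equation}
K=\frac{k}{2iu^4}+O_{-3},\qquad DK=-\frac{k_{\bar y}}{4u^7\ell_0}+O_{-6}.
\end{equation}
Along the curve $z=uy(u)$ we have $\dot z=y+y'$ and $u\ddot z=y'+y''$, and
$(\theta-1)/u^3$ is a real-analytic function of $(u,y,y')$. Multiplied by
$u^7$, equation \eqref{eq:chain} therefore takes the form
\begin{equation} \label{eq:irregular}
G(u,y)+u^3B(u,y,y')+u^6C(u,y,y')\,y''=0 .
\end{equation}
Here $G$, $B$ and $C$ are real-analytic near $\{u=0\}$, the real $2\times2$
matrix $C$ is the identity at $u=0$, and $G(0,y)=-k_{\bar y}/(24\ell_0)$.

\begin{lemma} \label{lemma:formal}
Equation \eqref{eq:irregular} has exactly three formal solutions
$y=\sum y_nu^n$ if $c>0$, and exactly one if $c=0$. For each of them,
$\partial_yG(0,y_0)$ is invertible. If $\rho$ is replaced by
$\rho+\epsilon\psi$, where $\psi$ has order at least $5$, then $y_n$ is a
polynomial in $\epsilon$ of degree at most $n$.
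\end{lemma}

\begin{proof}
The value $y_0$ must be a critical point of $k$. This means that
$\Re y\cdot k_{x_1}=\Im y\cdot k_{x_2}=0$, where
\begin{equation}
\ell_0^4k_{x_1}=2cx_1-4cx_2-3-c,\qquad \ell_0^4k_{x_2}=4cx_1-2cx_2-3+c .
\end{equation}
These two expressions have no common zero with $x_1,x_2\geq0$, and the second
is negative when $x_1=0$. So $\Im y_0=0$. Then either $y_0=0$, or $c>0$ and
$x_1=(3+c)/(2c)$, which gives two more points.

At $y_0=0$ both $k_{x_1}$ and $k_{x_2}$ are nonzero. At the other two points
$k_{x_2}\neq0$, and $k_{x_1}$ has a simple zero in $x_1$. Hence all the
critical points are nondegenerate, and $\partial_yG(0,y_0)$ is invertible. The
coefficient of $u^n$ in \eqref{eq:irregular} then determines $y_n$ as a
polynomial in $y_1,\dots,y_{n-1}$ and finitely many Taylor coefficients of
$\rho$.

Finally, $u^{-4}(\rho+\epsilon\psi)=u^{-4}\rho+(\epsilon u)\,u^{-5}\psi$. So
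$G$, $B$ and $C$ are real-analytic functions of $(u,\epsilon u,y,y')$, and the
bound on the degree follows by induction.
\end{proof}

\begin{lemma} \label{lemma:linear}
Suppose that one of the formal solutions $y$ converges, and let $N\geq5$. Then
there is a real polynomial $\psi$, divisible by $u^N$, for which the series
$\xi=\partial_\epsilon y|_{\epsilon=0}$ diverges.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the curve $z=uy(u)$. Differentiating \eqref{eq:irregular} in
$\epsilon$ gives
\begin{equation}
\sL\xi:=H(u)\xi+u^3B_1(u)\xi'+u^6C_1(u)\xi''=g[\psi].
\end{equation}
Here $H$, $B_1$, $C_1$ are convergent real matrix series, and $H(0)$ and
$C_1(0)$ are invertible. In particular $\sL$ is bijective on formal power
series. The right side is a linear combination of the derivatives of $\psi$ of
order at most $5$ along $\Gamma$, with coefficients meromorphic in $u$. It has
no pole at $0$ when $\psi$ has order at least $5$.

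We first show that $g[\psi]$ can be prescribed. Let $Z=z-uy(u)$, and take
\begin{equation} \label{eq:psi}
\psi=\Re\bigl(a(u)Z^2\bar Z^3\bigr).
\end{equation}
This perturbation does not change the $4$-jet of $\rho$ along $\Gamma$, so it
affects only the coefficient $DK=D^3(Lp)$ in \eqref{eq:chain}. The variation of
$p$ is $2iL\psi/\bar\mu$. Hence the variation of $DK$ along $\Gamma$ is
$2i\bar\mu^{-1}\lambda^{-3}\bar L^3L^2\psi$. On $\Gamma$ we have
$LZ=1+O(u^3)$ and $\bar LZ=O(u^3)$, and $\lambda$ is $u^2$ times a unit. So
$\bar L^3L^2\psi=6a+O(u^3\abs{a})$, and
\begin{equation} \label{eq:prescribe}
g[\psi]=u\,J(u)\,a(u),
\end{equation}
where $J$ is a convergent real matrix series with $J(0)$ invertible.

Choose $r>0$ so small that $y$ and all the coefficients above extend
holomorphically to $0<\abs{u}<2r$, with $C_1$ and $J$ invertible there. Let
$E^j$ be the Banach space of series $\sum\xi_nu^n$, $\xi_n\in\R^2$, with the
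norm $\sum(1+n)^j\abs{\xi_n}r^n$. The map $\xi\mapsto\xi''+\xi$ is an
isomorphism from $E^2$ onto $E^0$. Multiplication by $u^6C_1$ has index $-12$
on $E^0$, and the inclusion $E^2\subset E^1$ is compact. Therefore
$\sL\colon E^2\to E^0$ is Fredholm of index $-12$. Its range is a proper closed
subspace.

By formal solvability, $\sL E^2+u^{N+1}E^0=E^0$. So there is a polynomial $g$,
divisible by $u^{N+1}$, that is not in the range. By \eqref{eq:prescribe},
$g=g[\psi]$ for some $\psi$ of the form \eqref{eq:psi}. This $\psi$ is a
polynomial in $(z,\bar z)$ whose coefficients are holomorphic in $\abs{u}<2r$
and divisible by $u^N$. Replace these coefficients by their Taylor polynomials
of high degree. The change in $g[\psi]$ is then small on $\abs{u}=3r/2$, and
hence small in $E^0$. We obtain a real polynomial $\psi$ with
$g[\psi]\notin\sL E^2$.

Suppose that the corresponding $\xi$ converged. The linear equation
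$\sL\xi=g[\psi]$ has no singular points in $0<\abs{u}<2r$, so $\xi$ would
extend holomorphically to $\abs{u}<2r$. Then $\xi\in E^2$, a contradiction.
\end{proof}

We also use the following theorem of Kuznetsov~\cite{Kuznetsov}. It is needed
only for the existence of smooth chains in part (i).

\begin{lemma}[Kuznetsov] \label{lemma:kuz}
Let $F$ be a smooth $\R^d$-valued function near $(0,x_0)\in\R\times\R^d$, and
let $j$ be a positive integer. Every formal power series solution of
$t^j\,dx/dt=F(t,x)$ with $x(0)=x_0$ is the Taylor series of a smooth solution
near $t=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
The Taylor series of a smooth transversal chain gives a formal solution of
\eqref{eq:irregular}. Conversely, since $C$ is invertible, \eqref{eq:irregular}
is a system for $(y,y')$ of the kind in Lemma~\ref{lemma:kuz}, with $j=7$. So
each formal solution comes from a smooth one, which is a chain for $u\neq0$ by
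Proposition~\ref{prop:chain}. Part (i) now follows from
Lemma~\ref{lemma:formal}.

We turn to (ii). Consider the real polynomials $\psi$ divisible by $u^N$. For
each formal solution that converges at $\epsilon=0$, those $\psi$ for which
$\xi$ converges form a proper linear subspace, by Lemma~\ref{lemma:linear}.
Choose $\psi$ outside these finitely many subspaces. Then for each formal
solution $\sum y_n(\epsilon)u^n$, either the series or its
$\epsilon$-derivative diverges at $\epsilon=0$.

Suppose that one of the series converges for all $\epsilon$ in a set of
positive measure. Then there are a compact set $I\subset\R$ of positive measure
and a constant $R_1$ such that $\abs{y_n}\leq R_1^n$ on $I$ for all $n\geq1$.
The set $I$ is not polar. By Bernstein's lemma
\cite[Theorem 5.5.7]{Ransford}, there is a constant $R_2$ such that
$\max_{\abs{\epsilon}\leq1}\abs{q}\leq R_2^n\max_I\abs{q}$ for every polynomial
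$q$ of degree at most $n$, the first maximum being over the complex disc.
Apply this to the components of $y_n$, and use the Cauchy estimates. We find
that both $y_n(0)$ and $\partial_\epsilon y_n(0)$ grow at most exponentially,
a contradiction.
\end{proof}

\section{Examples} \label{section:examples}

Symmetry is the simplest source of real-analytic chains.

\begin{prop} \label{prop:even}
Suppose that $0$ is an isolated weakly pseudoconvex point and that
$\rho(-z,-\bar z,u)=\rho(z,\bar z,u)$. Then the curve $\{z=0\}$ in $M$ is a
real-analytic chain through $0$.
\end{prop}

\begin{proof}
The functions $\lambda$ and $K$ are even in $z$, and $DK$ is odd. So every term
of \eqref{eq:chain} vanishes on $\{z=0\}$.
\end{proof}

\begin{example}
The middle term of \eqref{eq:example} cannot be dropped, by
Proposition~\ref{prop:even}. It also destroys the tangential chains of the
model $v=\abs{z}^8$. This model is the preimage of the sphere $v=\abs{z}^2$
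under the finite map $(z,w)\mapsto(z^4,w)$. The chains of the sphere cut out by
the lines $w=az$, $a\neq0$, lift to unions of nonsingular tangential curves on
which $u$ vanishes to order $4$. This explains the factor $n-4$ in
\eqref{eq:last}.
\end{example}

\begin{example}
Let $0<c<1$, and let $M$ be given by
\begin{equation}
v=P+u^2\abs{z}^2 .
\end{equation}
There are no terms of weights $5$ through $8$, so $\Lambda_1=\Lambda_2=0$.
Thus $M$ has real-analytic tangential chains through $0$, as well as the
transversal chain $\{z=0\}$.
\end{example}

\begin{example}
Let $0<c<1$, and let $M$ be given by
\begin{equation}
v=P+uQ+u^2\abs{z}^2 .
\end{equation}
By Theorem~\ref{thm:tangential}, there is no smooth tangential chain through
$0$, while $\{z=0\}$ is still a real-analytic chain. Now add $\epsilon\psi$ as
in Theorem~\ref{thm:transversal}. We obtain real-algebraic hypersurfaces of
type $4$ that agree with $M$ to any prescribed order and have no real-analytic
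chain through $0$. The existence of such a chain is therefore not determined by
any finite jet of the hypersurface.
\end{example}

\end{document}
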